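\documentclass[11pt]{article}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\gm}{\mathfrak m}
\newcommand{\ga}{\mathfrak a}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}

\title{Compactifications of configuration spaces over the Hilbert scheme:\\ singularities, motives and bad reduction}
\author{Claude}
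\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $F(X,n)$ be the configuration space of a smooth projective variety of dimension at least two. For $n=3$, the complete triples of Schubert, Semple and Le Barz form a smooth compactification that maps to the Hilbert scheme. Extending this to all $n$ is a classical problem. We show that it has no solution of the classical kind, already for the plane. The varieties of complete $n$-tuples have arbitrary singularities. In characteristic zero, \emph{every} smooth compactification that maps to the Hilbert scheme has to resolve these singularities. For large $n$ its Chow motive contains a twist of the motive of any given smooth projective variety over $\overline\QQ$, and it has bad reduction at any given prime. In particular no such compactification is smooth over $\ZZ$.

\section{Introduction}

\subsection{The classical compactifications}

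When three points collide, one can record the three sides of their triangle and the scheme of length three that they form. In the plane this idea goes back to Schubert [Sch] and Semple [Se]. Le Barz [LB] showed that it gives a smooth variety of complete triples on any smooth $X$, and Keel [Kee] described its functor of points. Evain [Ev] placed it in a family of compactifications inside products of iterated Hilbert schemes. For $n\le3$ he classified those that are cut out by incidence relations.

For arbitrary $n$ there are the compactifications of Kleiman [Kl], Fulton--MacPherson [FM] and Ulyanov [U]. They are smooth and are built in the same way in every characteristic. For $X=\PP^2$ their cohomology is spanned by algebraic cycles. However, they do not map to $\Hilb^n(X)$ in general. Haiman's isospectral Hilbert scheme of a complex surface does map to it. It is normal and Gorenstein [Hai], but Scala [Sc] showed that it is not log canonical for $n\ge9$.

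\subsection{The problem}

Evain [Ev, \S1.4] recalls the open problem of constructing explicitly a smooth compactification of $F(X,n)$ that maps to $\Hilb^n(X)$. He asks whether iterated Hilbert schemes provide one. Scala [Sc] asks similarly for an explicit log resolution of the isospectral Hilbert scheme. In characteristic zero such spaces exist by Hironaka's theorem. The question is whether one of them can be as simple as the classical examples.

Throughout, $k$ is an algebraically closed field and $k_0\subset k$ is the algebraic closure of the prime field. Varieties are integral, and $X$ is a smooth projective variety of dimension at least two. The variety of \emph{complete $n$-tuples} is the closure
$$A_n(X)=\overline{F(X,n)}\ \subset\ X^n\times\Hilb^2(X)^{\binom n2}\times\Hilb^n(X).$$
Thus $A_3(X)$ is Le Barz's variety. We use the same notation for $X=\A^2$.

A \emph{Hilbert model} of $F(X,n)$ is a proper variety $Y$, birational to $F(X,n)$, such that the rational map $Y\dashrightarrow\Hilb^n(X)$ is a morphism. We impose no symmetry and no condition on the boundary.

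\subsection{The results}

Two pointed varieties have the \emph{same singularity} if a third pointed variety maps smoothly to both. Our first result is that the direct generalization of complete triples is as singular as possible, even when $X$ is a surface and its Hilbert scheme is smooth.

\begin{thm}\label{t:murphy}
Let $(V,v_0)$ be a pointed variety over $k_0$. There is an integer $n_0$ such that, for all $n\ge n_0$ and all $X$, the variety $A_n(X)$ has a point with the same singularity as $(V,v_0)$.
\end{thm}

One could hope to avoid these singularities by forgetting the pairs and choosing another model. The main result is that this is impossible.

\begin{thm}\label{t:forced}
Suppose that $\operatorname{char}k=0$, and let $(V,v_0)$ and $n\ge n_0$ be as above. Let $Y$ be any smooth Hilbert model of $F(X,n)$. There are open subsets $Y'\subset Y$ and $U\subset A_n(X)$ such that $U$ has a point with the same singularity as $(V,v_0)$, and $Y\dashrightarrow A_n(X)$ restricts to a proper birational morphism $Y'\to U$.
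\end{thm}

This constrains the global geometry of $Y$. We write $h$ for the Chow motive with rational coefficients.

\begin{thm}\label{t:motive}
Let $M$ be a smooth projective variety over $k_0$. For all $n\ge n_0(M)$ and all $X$, the motive $h(M)(-1)$ is a direct summand of $h(Y)$ for every smooth Hilbert model $Y$ of $F(X,n)$. In positive characteristic we assume here that $Y\dashrightarrow A_n(X)$ is a morphism.
\end{thm}

In particular $H^i(M)(-1)$ is a summand of $H^{i+2}(Y)$. So for $X=\PP^2_{\mathbb C}$ and large $n$, every smooth Hilbert model has odd cohomology, and its Chow groups are not finitely generated. There is also an arithmetic obstruction.

\begin{thm}\label{t:bad}
Let $p$ be a prime and $n\ge n_0(p)$. No smooth proper scheme over a discrete valuation ring of mixed characteristic $(0,p)$ has a Hilbert model of $F(X,n)$ as its geometric generic fibre. In particular, for large $n$, no compactification of $F(\PP^2,n)$ that maps to the Hilbert scheme is smooth and proper over $\ZZ$.
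\end{thm}

Evain attaches to a combinatorial datum $\eta$, called an enrichment, an incidence scheme $R_\eta(X)$ in a product of iterated Hilbert schemes. He calls $\eta$ admissible if $R_\eta(X)$ is the closure of the image of $F(X,n)$ for every smooth $X$. These are the compactifications of [Ev]. For them, his question has a negative answer in every positive characteristic.

\begin{cor}\label{c:evain}
Let $\operatorname{char}k=p$ and $n\ge n_0(p)$. There is no admissible enrichment $\eta$ for which $R_\eta(\PP^2)$ is a smooth compactification of $F(\PP^2,n)$.
\end{cor}

Finally, in characteristic $p$, even the existence of smooth models of $A_n$ contains a local form of the general resolution problem.

\begin{cor}\label{c:res}
Suppose that $A_n(\PP^2)$ has a resolution of singularities over $\overline{\mathbb F}_p$ for infinitely many $n$. Then every point of every variety over $\overline{\mathbb F}_p$ lies in the image of a smooth morphism from a variety that has a resolution.
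\end{cor}

We do not know whether Theorem \ref{t:forced} holds in positive characteristic, and we do not estimate $n_0$. We prove nothing about the second problem of [Ev], which concerns unordered points.

\subsection{Method and earlier work}

We place the $n$ points on a plane curve and let them collide at two speeds. At scale $\lambda$ one sees a curve made of lines and of many members of a pencil. Its equimultiple deformations encode $V$. At scale $\lambda^2$ one sees a smooth curve at each singular point of the first one. The many members of the pencil force the sizes of these small curves to be determined by their shapes. This gives an explicit chart of $A_n$. The points lie on curves of genus at least two, and this excludes the rational curves that a smooth model would need in order to avoid the chart.

The encoding of equations by lines is due to Mn\"ev [Mn]; we use the version of Lee and Vakil [LV]. Its use to prove ``Murphy's law'' through linear systems on blow-ups of the plane is Vakil's [V]; see also [BB] for motives and [KT] for compactifications. Erman [Er] and Jelisiejew [J] proved forms of Murphy's law for Hilbert schemes of points, and Ercan [Ec] recently disproved Haiman's conjectures in higher dimension. Those three papers need $\dim X>2$ and concern the singularities of one given space. Rescaling a plane curve singularity is the basic step of local stable reduction [Has]. Lemma \ref{l:chart} is a form of Tougeron's implicit function theorem [T]. The absence of rational curves comes from the fibred power theorem [CHM], [Ab].

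\section{A plane curve with prescribed deformations}\label{s:curve}

In this section we attach to $(V,v_0)$ a plane curve and study the normal cone to its equimultiple deformations. Until the end of \S\ref{ss:rational} we take $k=k_0$. Schemes with a base point are shrunk around it whenever needed.

\subsection{Singularities as charts of blow-ups}

We may assume that $V$ is a closed subvariety of $\A^N$ of positive dimension and of codimension $r>0$, and that $v_0$ is the origin. Let $v$ denote the coordinates on $\A^N$, and put $O=\{0\}\times\A^r\subset\A^N\times\A^r$.

\begin{lm}\label{l:chart}
There are polynomials $G_0\neq0,G_1,\dots,G_r$ in $(v)^2$ with the following properties. The variety
$$V^\sharp=\Spec k[v,G_1/G_0,\dots,G_r/G_0]\subset\A^N\times\A^r$$
contains $O$. There is an \'etale morphism from a neighbourhood of $O$ in $V\times\A^r$ to $V^\sharp$ which is the identity on $O$, and under which the inverse image of $O$ is $O$.
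\end{lm}

\begin{proof}
Choose $G=(G_1,\dots,G_r)$ in the ideal of $V$ such that an $r\times r$ minor $\delta$ of $dG$ does not vanish identically on $V$. After multiplying by a general linear form, we have $G_i\in(v)^2$. Let $h$ be a multiple of $\delta$ that vanishes on the other components of $\{G=0\}$ but not on $V$. Then $h(0)=0$, and $V$ is the schematic closure of $\{G=0,\ h\ne0\}$. Put $G_0=h^3$. Then $V^\sharp$ is the closure of $\{G=G_0z,\ h\neq0\}$.

There is a polynomial matrix $\mathsf M$ with $dG\cdot\mathsf M=h\cdot\mathrm{Id}$. For $v'=v+h^2\mathsf Mz$, Taylor's formula gives
$$G(v')=G(v)+h^3(z+hR),\qquad h(v')=hU,$$
where $R,U$ are polynomial in $(v,z)$ and $U\equiv1\bmod h$. Put $z'=(z+hR)/U^3$. Then $G(v')-G_0(v')z'=G(v)$. The map $(v,z)\mapsto(v',z')$ is the identity on $O$ and is \'etale along $O$. Schematic closure commutes with flat base change, so near $O$ the inverse image of $V^\sharp$ is $V\times\A^r$.
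\end{proof}

\subsection{The lines and the pencil}

Let $\Sigma_0\subset\A^N$ be the scheme $G_0=\dots=G_r=0$.

An \emph{incidence scheme} parametrizes distinct labelled points and lines of $\PP^2$ with prescribed incidences and non-incidences. The first four points are the standard frame, any two lines meet in a labelled point, and each line has at least three labelled points. By [LV, Theorem 1.3 and \S2.1], each point of a scheme of finite type over $\ZZ$ lies in the image of a smooth morphism from an open subset of an incidence scheme. Now $\Sigma_0$ is open and closed in the base change to $k_0$ of such a scheme. So there are an open subset $\mathcal I$ of an incidence scheme over $k_0$, a smooth morphism $\mathcal I\to\Sigma_0$, and a configuration in $\mathcal I$ lying over the origin.

Take two general points $o_1,o_2$. Add to this configuration the line $o_1o_2$ and the lines that join $o_1$ and $o_2$ to the labelled points. Call all the lines $L_1,\dots,L_\ell$. Let $Q_0$ be the set of their intersection points, and let $a_q$ be the number of lines through $q\in Q_0$. Choose a general line at infinity $H$, with complement $\A^2=\Spec k[x,y]$. By a \emph{homothety} we mean a map $z\mapsto sz+c$ with $s\neq0$.

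Let $\cM\subset(\A^2)^{Q_0}$ be the scheme of configurations in which the points of each $L_j$ remain collinear. Apart from $o_1$ and $o_2$, each new point lies on exactly two lines. So near its base point, $\cM$ is open in $\mathcal I\times\mathrm{PGL}_3\times(\PP^2)^2$. The triangles with base $o_1o_2$ show that the directions of the lines determine the labelled points up to a homothety. Therefore:
\begin{equation}\label{e:M}
\cM\to\Sigma_0\ \text{ is smooth, and it depends only on the directions of the lines.}
\end{equation}

Let $S_0$ be the blow-up of $\PP^2$ at $Q_0$, with exceptional curves $E_q$. We use the same letter for a curve and its strict transforms. The lines are disjoint on $S_0$; put $\Lambda=\sum L_j$ and $P=eH-\sum a_qE_q$. Choose $e>\ell$ so large that $P$ is very ample, its smooth members have genus at least two, and
\begin{equation}\label{e:van}
H^1(S_0,P)=H^1(S_0,K_{S_0}+P-H)=H^1(S_0,K_{S_0}+P-E_q)=0\qquad(q\in Q_0).
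\end{equation}
Add to $\Lambda$ a general curve of degree $e-\ell$. Together with a general member of $|P|$, this spans a pencil. Its set $Q_1$ of base points consists of transverse intersections, away from $H$ and the $E_q$, and it meets every $L_j$.

Put $Q=Q_0\cup Q_1$. Let $S$ be the blow-up of $\PP^2$ at $Q$, and put $\cE=\sum_{q\in Q}E_q$. Take
$$\nu=3|Q|+r+1$$
general members $C_1,\dots,C_\nu$ of the pencil, and put
$$D=\Lambda+C_1+\dots+C_\nu\ \subset S .$$
This is a disjoint union of smooth curves, transverse to $\cE$ and to $H$. Its image in the plane has an equation $f^0$ of degree $\kappa=\ell+\nu e$, whose top degree form is squarefree. At each $q\in Q$ it has an ordinary singular point of multiplicity $m_q\ge\nu\geq4$. The bundle $\cO(D)$ is trivial on each $C_i$.

\begin{lm}\label{l:van}
\textup{(a)} $H^0(S,D-H)=0$.

\textup{(b)} $H^1(S,\cE+H)=H^1(S,D+\cE)=0$.

\textup{(c)} $h^0(C_i,H)=3$, and $h^0(C_i,E_q)=1$ for all $q\in Q$.
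\end{lm}

\begin{proof}
(a) The curve $C_1$ is nef and $(D-H)\cdot C_1=-e$.

(b) We have $\cE\sim K_S+3H$. By duality $H^1(\cE)=H^1(\cE+H)=0$. Moreover $(D+\cE)|_D\sim K_D+3H$ is non-special.

(c) For $q\in Q_1$ this holds because $C_i$ has positive genus. The rest follows from (\ref{e:van}) by duality and the restriction sequences on $S_0$.
\end{proof}

\subsection{Equimultiple deformations}

Let $\cP_d$ be the space of polynomials of degree at most $d$ in $x,y$. Let $\Sigma\subset(\A^2)^Q\times\cP_\kappa$ be the scheme of pairs $(\bq,f)$ such that $f$ has multiplicity at least $m_q$ at each point $q$ of $\bq$. Its base point is $\sigma=(Q,f^0)$.

\begin{prop}\label{p:smooth}
Near $\sigma$, the projection to $(\A^2)^{Q_0}$ is a smooth morphism $\Sigma\to\cM$.
\end{prop}

\begin{proof}
Consider a point of $\Sigma$ over $\sigma$ with values in an Artin local ring $R$. On the corresponding blow-up $S_R$, the polynomial $f$ defines a flat deformation of $D$. This is a disjoint union of deformations of the $L_j$ and the $C_i$. Since $H^1(S,\cO)=0$, they keep their classes. Hence $f=\prod l_j\prod h_i$, where the factors have the same degrees and multiplicities as the factors of $f^0$. In particular the points of $L_j$ remain collinear, and the projection factors through $\cM$.

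The function $h_1/h_2$ is regular, hence constant, on every component other than $h_2=0$. So each $h_i$ is an $R$-linear combination of $h_1$ and $h_2$. Also $h_1=\tau_jh_2$ on $l_j=0$, for some $\tau_j\in R$.

Now let $R'\to R$ be a surjection of Artin local rings, and suppose that the configuration $Q_0$ is lifted to $\cM(R')$. Lift the $l_j$ accordingly, and lift the $\tau_j$ arbitrarily. Since $H^1(S_0,P)=0$, we can lift $h_2$ to a section of $P$ on $S_{0,R'}$. Since the lines are disjoint and $H^1(S_0,P-\Lambda)=H^1(S_0,(e-\ell)H)=0$, we can lift $h_1$ so that it still equals $\tau_jh_2$ on the $j$-th line.

The points of $Q_1$ lift uniquely as transverse zeros of $(h_1,h_2)$. A point of $Q_1\cap L_j$ stays on $l_j=0$: it lifts as a simple zero of $h_2$ on that line, and $h_1$ vanishes there too. Finally, lift the other $h_i$ as combinations of $h_1$ and $h_2$. The product $\prod l_j\prod h_i$ is the required lift of $f$.
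\end{proof}

After shrinking $\Sigma$, the strict transforms of the curves $f=0$ form a smooth proper family. Its fibres have components in the same classes as those of $D$. They are transverse to $\cE$ and $H$, and they satisfy Lemma \ref{l:van}.

\subsection{The normal cone}

Put $\mathcal J=\bigoplus_q\cP_{m_q-2}$, and let $T=\bigoplus_qT_q$, where $T_q$ is the space of binary forms of degree $m_q-1$. For a polynomial $f$, let $J_\bq f\in\mathcal J$ and $\theta_\bq f\in T$ be the corresponding parts of its Taylor expansions at the points of $\bq$.

By Lemma \ref{l:van}(b), the map $J_\bq:\cP_\kappa\to\mathcal J$ is surjective near the base point. Choose a linear section $\Pi_\bq$ that depends regularly on $\bq$. For any polynomial $f$, put
$$f^\flat=f-\Pi_\bq J_\bq f,\qquad\text{so that } J_\bq f^\flat=0 .$$
The variety $\cK=\{(\bq,f): f\in\cP_\kappa,\ J_\bq f=0\}$ is smooth, and $\Sigma$ is the zero scheme of $\theta:\cK\to T$. Let $I$ be its ideal. Consider the deformation to the normal cone
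$$\cD=\Spec\cO_\cK[\lambda,I/\lambda]\subset\cK\times\A^1\times T,$$
with coordinates $(\bq,f,\lambda,b)$, where $b=\theta/\lambda$. The components of $\theta$ generate $I$, so $\cN=(I/\gm_\sigma I)^\vee$ is a subspace of $T$. By definition,
\begin{equation}\label{e:N}
\text{if a linear form }\psi\text{ on }T\text{ vanishes on }\cN,\text{ then }\psi(\theta)\in\gm_\sigma I .
\end{equation}
Identify $T$ with $H^0(\cE,\cO(D+\cE))$. Let $B\subset B^+\subset T$ be the images of $H^0(S,D+\cE)$ and $H^0(S,D+\cE+H)$.

\begin{prop}\label{p:cone}
The fibre of $\cD$ over $(\sigma,0)$ is $\cN$. We have $B\subset\cN$ and $\dim\cN/B\le2|Q|+r+1$. There is an open subset $\cD^\circ\subset\cD$ that meets $\cN$ and has a smooth morphism to $V^\sharp$. The inverse image of $O$ is the locus in $\cD^\circ$ where $\lambda=0$ and $(\bq,f)\in\Sigma$ maps to the origin of $\Sigma_0$.
\end{prop}

\begin{proof}
Extend the smooth morphism $\Sigma\to\Sigma_0$ to a morphism $v:\cK\to\A^N$. It is smooth at $\sigma$, because $\Sigma_0$ and $\A^N$ have the same tangent space at the origin. Both $\Sigma$ and $v^{-1}(\Sigma_0)$ are smooth over $\Sigma_0$. Hence $I=(G_0,\dots,G_r,y_1,\dots,y_\rho)$, where $(v,y_1,\dots,y_\rho):\cK\to\A^{N+\rho}$ is smooth and $\rho$ is the rank of $d\theta$ at $\sigma$. So $\cD$ is a smooth base change of
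$$\Spec k[v,\lambda,G_0/\lambda,\dots,G_r/\lambda]\times\A^\rho .$$
In the first factor, the open subset $G_0/\lambda\ne0$ is $V^\sharp\times\mathbb G_m$. Let $\cD^\circ$ be its inverse image. There $v=0$ implies $\lambda=0$, which gives the last assertion.

Since $O\subset V^\sharp$, the fibre of $\cD$ over $(\sigma,0)$ meets $\cD^\circ$ and has dimension $r+1+\rho$. This fibre lies in $\cN$, and $\dim\cN\le r+1+\rho$. So it equals $\cN$. Finally, $\cN$ contains the image of $d\theta$, and this image contains $B$ with codimension at most $2|Q|$.
\end{proof}

The next proposition is the reason for using many members of the pencil.

\begin{prop}\label{p:indep}
For general $\beta=(\beta_q)\in B^++\cN$, the vectors $\beta_q\in T_q$ are linearly independent in $T/\cN$.
\end{prop}

\begin{proof}
The algebra $k^Q$ acts on $T$ componentwise. Fix $\epsilon\neq0$ in $k^Q$, and put $Z_i=C_i\cap\cE$. Trivialize $\cO(D)$ on $C_i$. Restriction to $Z_i$ then maps $T$ to the space $T^i$ of principal parts on $C_i$ with simple poles along $Z_i$. Let $B_i\subset B_i^+\subset T^i$ be the images of $H^0(C_i,Z_i)$ and $H^0(C_i,Z_i+H)$.

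We claim that $\epsilon B_i^+\not\subset B_i$. Suppose otherwise. The space $B_i^+$ contains $B_i$, $xB_i$ and $yB_i$. So $\epsilon,\epsilon x,\epsilon y$ lie in the unital subalgebra of $k^Q$ that stabilizes $B_i$. If $\epsilon_q\neq0$, these three functions separate $q$ from the other points of $Q$. Hence the indicator function of $q$ stabilizes $B_i$. As $Z_i\sim K_{C_i}+3H$ is base point free, we obtain a non-constant function on $C_i$ with poles bounded by $C_i\cap E_q$. This contradicts Lemma \ref{l:van}(c), and the claim follows.

The map $T\to\bigoplus_iT^i/B_i$ kills $B$. The sections in $H^0(S,C_i+\cE+H)\subset H^0(S,D+\cE+H)$ vanish on $C_j$ for $j\ne i$. They map onto $B_i^+$, because $H^1(S,\cE+H)=0$. By the claim, the image of $\epsilon B^+$ in $T/B$ has dimension at least $\nu$.

By Proposition \ref{p:cone}, the map $B^+\to T/\cN$, $\beta\mapsto\epsilon\beta$, therefore has rank at least $|Q|$. As $\epsilon$ runs over $\PP^{|Q|-1}$, the kernels of these maps cannot cover $B^+$. So some $\beta\in B^+$ has the required property, and this property is open.
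\end{proof}

\section{A chart of the variety of complete $n$-tuples}\label{s:chart}

We now put points on the curves of Section \ref{s:curve} and let them collide. This gives an open subset $W$ of a vector bundle over $A_n(\A^2)$. We then study the rational curves on it, and pass from the plane to an arbitrary $X$.

\subsection{One curve at three scales}

Let $n>\kappa$ be an integer, to be fixed in \S\ref{ss:points}. Let $\mathcal H_j$ be the space of binary forms of degree $j$. Put
$$W_0=\cD^\circ\times\A^2\times\mathcal J\times\mathcal H_{\kappa+1}\times\dots\times\mathcal H_n,$$
with coordinates $(\bq,f,\lambda,b)$, $c$, $u=(u_q)$ and $f_{\kappa+1},\dots,f_n$. Let $\lambda*u\in\mathcal J$ have components $\lambda^{m_q}u_q(z/\lambda)$; it is divisible by $\lambda^2$. Define
$$\Phi=f+\sum_{j>\kappa}\lambda^{j-\kappa}f_j^\flat+\Pi_\bq(\lambda*u),$$
$$g(z)=\lambda^\kappa\,\Phi\big((z-c)/\lambda\big),\qquad \phi_q(\xi)=\lambda^{-m_q}\,\Phi(q+\lambda\xi).$$
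All three polynomials have regular coefficients on $W_0$. Let $f_\kappa$ be the top degree form of $f$. Where $\lambda=0$, we have $(\bq,f)\in\Sigma$ and
\begin{equation}\label{e:special}
\Phi=f,\qquad g(c+z)=f_\kappa+f_{\kappa+1}+\dots+f_n,\qquad\phi_q=u_q+\beta_q+\operatorname{in}_qf .
\end{equation}
Here $\operatorname{in}_qf$ is the initial form of $f$ at $q$, and $\beta=b+\theta_\bq(f_{\kappa+1}^\flat)$. We call the curves $\phi_q=0$ the \emph{tails}.

Choose a base point $w_0\in W_0$ over $(\sigma,0)$ as follows. Take $c=0$ and $f_j=0$ for $j>\kappa+1$. Take $b\in\cN$ and $f_{\kappa+1}$ general. Then $\beta$ is general in $B^++\cN$, so Proposition \ref{p:indep} applies to it. Take $u_q$ general subject to $u_q(0)=0$. The form $\operatorname{in}_qf^0$ is squarefree and $m_q\ge4$. So by Bertini's theorem the tails $\phi^0_q=0$ at $w_0$ are smooth projective plane curves. They pass through the origin and are transverse to the line at infinity.

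Let $\Omega_0\subset W_0$ be the inverse image of $O\subset V^\sharp$. It is smooth. We shrink $W_0$ so that $\Omega_0$ is connected and the tails over it are smooth. The components of the curves $f=0$ are parametrized by a finite \'etale cover of $\Omega_0$. Over the connected component of this cover that contains $C_1$, their strict transforms form one more smooth family of curves.

In characteristic zero we use the fibred power theorem ([CHM], [Ab, Theorem 0.1]):
\begin{quote}
\emph{Consider a smooth proper family of curves of genus $\gamma\ge2$ over an irreducible base. For all large $m$, the closure of the image of its $m$-th fibred power in $M_{\gamma,m}$ is of general type.}
\end{quote}
Fix $m$ such that this holds from $m$ on for each of the families just described, and such that $m>2\gamma+2$ for each of their genera. By (\ref{e:special}) the families do not involve the $f_j$ with $j>\kappa+1$, so $m$ does not depend on $n$. In positive characteristic take $m=3$.

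\subsection{The points}\label{ss:points}

For each $j$ choose $q_j\in Q_1\cap L_j$; it lies on no other line. Fix $t\ge\max(m,\max_qm_q)$, and let $t'$ be much larger. Put $t_q=t$ if $q$ is not one of the $q_j$. Define $t_{q_j}$ by $\sum_{q\in L_j}t_q=t'$; then $t_{q_j}\geq t$. The class
$$\mathcal L=(t'-1)H-\sum t_qE_q$$
has degree $-1$ on each $L_j$. On each $C_i$ it has degree $(e-\ell)t'+\mathrm{const}$, which is large.

On each curve $C_i$ choose $h^0(C_i,\mathcal L)\ge m$ general points. Call all of them $\zeta^0_1,\zeta^0_2,\dots$, with the first three on $C_1$. \emph{No point is put on the lines.} The bundle $\mathcal L|_D(-\sum\zeta^0_i)$ has no cohomology.

Let $Z^0\subset\A^2$ be the union of the $\zeta_i^0$ and of the schemes with ideals $(f^0,\gm_q^{t_q})$. At an ordinary point of multiplicity $m_q\le t_q$, the ideal $\gm_q^{t_q}$ of the curve consists of the functions on the normalization that vanish to order $t_q$ on each branch. So the direct image of $\mathcal L|_D(-\sum\zeta^0_i)$ is the ideal of $Z^0$ in the projective plane curve $f^0=0$, twisted by $t'-1$. Hence evaluation is a bijection
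\begin{equation}\label{e:ev1}
\cP_{t'-1}/f^0\cP_{t'-1-\kappa}\ \xrightarrow{\sim}\ \cO(Z^0).
\end{equation}

On the tail at $q$ choose $\xi^0_{q,1}=0$ and further general points $\xi^0_{q,i}$. As the tail is irreducible, we can take their number so that evaluation is a bijection
\begin{equation}\label{e:ev2}
\cP_{t_q-1}/\phi^0_q\,\cP_{t_q-1-m_q}\ \xrightarrow{\sim}\ \textstyle\bigoplus_ik .
\end{equation}
This number is the colength of $(f^0,\gm_q^{t_q})$, and it is at least $m$. By (\ref{e:ev2}), the $\xi^0_{q,i}$ lie on no curve of degree less than $m_q$.

Let $n$ be the total number of points $\zeta_i^0$ and $\xi^0_{q,i}$. Define $W$ by adding to $W_0$ coordinates $\zeta_i,\xi_{q,i}\in\A^2$ subject to
$$\Phi(\zeta_i)=0,\qquad\phi_q(\xi_{q,i})=0 .$$
Its base point is $w=(w_0,\zeta^0,\xi^0)$. Near $w$ it is smooth over $W_0$, hence over $V^\sharp$. It carries the $n$ points
$$p_i=c+\lambda\zeta_i,\qquad p_{q,i}=c+\lambda q+\lambda^2\xi_{q,i},$$
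which lie on the curve $g=0$.

Let $\VV$ be the following vector bundle over $A_n(\A^2)$. It is the sum of the bundle of polynomials in $\cP_n$ that vanish on the universal scheme of length $n$, and of a trivial bundle with coordinates $\zeta_1$, $x(\zeta_2)$ and $(\xi_{q,1})_{q\in Q}$.

Where $\lambda\neq0$, the scheme $W$ is open in $\VV$. Indeed, $p_1$, $p_2$ and the extra coordinates give $\lambda$ and $c$. The other points then give $\bq$, $\zeta$ and $\xi$. Finally $g$ gives $\Phi$, and $\Phi$ gives $f_j$, $u$, $f$ and $b$. Since $\lambda$ is not a zero divisor, $W$ is a variety birational to $\VV$.

\subsection{The limit in the Hilbert scheme}

\begin{lm}\label{l:contract}
Let $R$ be a Noetherian local domain with residue field $k$, and let $\lambda\neq0$ lie in its maximal ideal. Let $Z\subset\A^2_R$ be finite and flat over $R$, and let $g\in R[z]$. Suppose that $\Phi=\lambda^{-d}g(\lambda z)$ lies in $R[z]$, vanishes on $Z$, and has a reduction $\bar\Phi$ of degree $d$. Suppose also that $\cP_{t-1}/\bar\Phi\,\cP_{t-1-d}\to\cO(\bar Z)$ is bijective for some $t\geq d$. Then the schematic image of $Z$ under $z\mapsto\lambda z$ is finite and flat, and its closed fibre has ideal $(\bar g)+(x,y)^t$.
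\end{lm}

\begin{proof}
Let $R_1\subset\cO(Z)$ be the ring of the image. On $Z$, each monomial of degree $t$ is an $R$-linear combination of monomials of lower degree. So each monomial of degree $t$ lies in $\lambda R_1$. Also $g=0$ in $R_1$, and $\bar g$ has order exactly $d$ at the origin. Thus $R_1\otimes k$ is a quotient of $k[z]/((\bar g)+(x,y)^t)$. This ring has dimension $\dim\cP_{t-1}-\dim\cP_{t-1-d}$, which is the generic rank of $R_1$. Hence $R_1$ is free and the quotient map is bijective.
\end{proof}

Take $R=\cO_{W,w}$. By (\ref{e:ev2}) the lemma applies to the $\xi_{q,i}$ and the polynomial $\Phi(q+z)$. So the points $\zeta_i$ and $q+\lambda\xi_{q,i}$ form a flat family with closed fibre $Z^0$, on which $\Phi$ vanishes. By (\ref{e:ev1}) the lemma applies to this family and the polynomial $g(c+z)$. So $W\dashrightarrow\Hilb^n(\A^2)$ is regular at $w$.

The difference of any two of the $n$ points is $\lambda$ or $\lambda^2$ times a vector that does not vanish at $w$. So the maps to $\Hilb^2(\A^2)$ are regular too. We obtain a birational morphism $W\to\VV$.

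\subsection{The chart is open}

\begin{prop}\label{p:open}
The morphism $W\to\VV$ is an open immersion near $w$.
\end{prop}

\begin{proof}
Let $(\cO,\gm)$ be the local ring of $\VV$ at the image of $w$. It is a subring of $\cO_{W,w}$, with the same fraction field, and the inclusion is local. We must show that it contains all the coordinates of $W$. It contains the $n$ points, the coefficients of $g$, and $\zeta_1$, $x(\zeta_2)$, $\xi_{q,1}$. Hence it contains $\lambda$ and $c$. Through $\Hilb^2(\A^2)$, the direction of the line joining any two of the $n$ points lies in $\PP^1(\cO)$.

\smallskip\noindent\emph{Step 1: positions and shapes.}
The direction of $\zeta_2-\zeta_1$ is not vertical at $w$, so $\zeta_2\in\cO^2$. The point $\zeta_3$ is a transverse intersection of two lines over $\cO$, through $\zeta_1$ and $\zeta_2$. Every other $\zeta_i$, and every $q+\lambda\xi_{q,i}$, is obtained in the same way from two of $\zeta_1,\zeta_2,\zeta_3$. So all these points, and hence the points $q$, lie in $\cO^2$.

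Define the unit $s_q\in\cO_{W,w}$ and the points $\eta_{q,i}$ by
$$\xi_{q,i}=\xi_{q,1}+s_q\eta_{q,i},\qquad x(\eta_{q,2})=x(\xi^0_{q,2}).$$
Then $s_q(w)=1$. The same triangulation shows that $\eta_{q,i}\in\cO^2$. Put $q'=q+\lambda\xi_{q,1}$ and $\mu_q=\lambda s_q$. Since $q+\lambda\xi_{q,i}=q'+\mu_q\eta_{q,i}$, we have $\mu_q\in\gm$.

\smallskip\noindent\emph{Step 2: the curves.}
Write $\Phi(q'+z)=\sum_\alpha\Phi_{q,\alpha}z^\alpha$. We have $\Phi(q'+\mu_q\eta_{q,i})=0$ for all $i$. The matrix $(\eta_{q,i}^\alpha)$, with $|\alpha|<m_q$, has a left inverse over $\cO$, because the $\xi^0_{q,i}$ lie on no curve of degree less than $m_q$. It follows that
\begin{equation}\label{e:lin}
\Phi_{q,\alpha}=\mu_q^{m_q-|\alpha|}\sum_{|\alpha'|\ge m_q}\gamma_{q,\alpha,\alpha'}\Phi_{q,\alpha'}\qquad(|\alpha|<m_q),
\end{equation}
with $\gamma_{q,\alpha,\alpha'}\in\cO$. This is a linear system over $\cO$ satisfied by the coefficients of $\Phi$. Modulo $\gm$ it expresses that the multiplicity at each $q$ is at least $m_q$. By Lemma \ref{l:van}(a), the reduced system is injective on $\cP_{\kappa-1}$.

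So the terms of $\Phi$ of degree less than $\kappa$ are $\cO$-linear combinations of the other terms. Those lie in $\cO$, because $\Phi(z)=\lambda^{-\kappa}g(c+\lambda z)$. Thus $\Phi$ has coefficients in $\cO$. The same is true of the $f_j$, which are the homogeneous parts of $g(c+z)$, and of
$$f=\Phi-\sum_{j>\kappa}\lambda^{j-\kappa}f_j^\flat-\Pi_\bq J_\bq\Phi .$$
By (\ref{e:lin}) it is also true of
$$\chi_q(\eta)=\mu_q^{-m_q}\Phi(q'+\mu_q\eta)=s_q^{-m_q}\phi_q(\xi_{q,1}+s_q\eta).$$
The reduction of $\chi_q$ modulo $\gm$ is $\phi^0_q$.

\smallskip\noindent\emph{Step 3: the sizes.}
Let $\ga\subset\cO$ be the ideal generated by $\lambda$ and the $\mu_q$. Modulo $\lambda$ we have $q'=q$. So, modulo $\lambda$, the coefficients of $J_\bq\Phi$ lie in $\ga^2$, and the $q$-component of $\theta_\bq\Phi$ is $\mu_q$ times the part of degree $m_q-1$ of $\chi_q$. Therefore
$$\theta_\bq f\equiv\sum_q\mu_q\,\beta_q(w)\pmod{\lambda\cO+\gm\ga}.$$
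In particular $I\cO\subset\ga$.

By Proposition \ref{p:indep}, there are linear forms $\psi_q$ on $T/\cN$ dual to the $\beta_q(w)$. By (\ref{e:N}), $\psi_q(\theta_\bq f)\in\gm\ga$. Hence $\mu_q\in\lambda\cO+\gm\ga$ for every $q$. Nakayama's lemma gives $\ga=\lambda\cO$. So $s_q$ lies in $\cO$, where it is a unit.

It follows that $\xi_{q,i}$, $\phi_q$ and $b=\theta_\bq f/\lambda$ have coordinates in $\cO$. So does $u_q$, which is the part of $\phi_q$ of degree at most $m_q-2$.
\end{proof}

\subsection{Rational curves}\label{ss:rational}

We now regard $W$ as an open subset of $\VV$. Let $\Omega\subset W$ be the inverse image of $O\subset V^\sharp$. It is smooth, and we shrink $W$ so that it is connected.

\begin{prop}\label{p:rigid}
Suppose that $\operatorname{char}k=0$. Let $\omega$ be a geometric generic point of $\Omega$, with values in a field $\mathbb K$. Let $R$ be an open subset of $\PP^1_{\mathbb K}$. Every morphism $R\to A_n(\A^2)$ that passes through the image of $\omega$, and is constant in $\Hilb^n(\A^2)$, is constant.
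\end{prop}

\begin{proof}
The scheme of length $n$ is constant along $R$. So we can lift $R$ to $\VV$ through $\omega$, keeping $g$ and the extra coordinates constant. After shrinking, $R$ maps to $W$.

The $n$ points stay in the support of the constant scheme, which is one point. So $\lambda=0$ and $c$ is constant on $R$. By (\ref{e:special}), $f_\kappa$ is constant. The lines $L_j$ are components of $f=0$, so their directions are roots of $f_\kappa$ and are constant. By (\ref{e:M}) and Proposition \ref{p:cone}, $R$ maps to $\Omega$.

Consider one of the tails, or the component of $f=0$ through $\zeta_1$, together with its marked points. The image of $\Omega$ in the corresponding moduli space of pointed curves has closure of general type, and $\omega$ maps to its generic point. Such a variety is not uniruled. So the pointed curve has constant moduli along $R$. It has no automorphisms, since $m>2\gamma+2$. Hence we have a fixed pointed curve $C$ and a family of maps $\iota_\tau:C\to\PP^2$, for $\tau\in R$.

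\emph{Suppose that the points at infinity of $\iota_\tau(C)$ are constant.} Their preimages define maps $R\to C$, which are constant because $C$ has positive genus. So the divisor $\iota_\tau^*H$ is constant. It has $h^0=3$, by Lemma \ref{l:van}(c) or because the tails are smooth plane curves. Thus the $\iota_\tau$ differ by projective transformations. These fix at least three points at infinity, so they are homotheties.

This applies first to the component through $\zeta_1$, since $f_\kappa$ is constant. As $\zeta_1$ and $x(\zeta_2)$ are constant, the homotheties are trivial. So this component is a fixed plane curve of positive geometric genus. It contains all the points $q$, which are therefore constant. By Lemma \ref{l:van}(a), $f$ is constant. All the $\zeta_i$ lie on components of $f=0$ of positive genus, so they are constant too.

Now the forms $\operatorname{in}_qf$ are constant, so the same argument applies to each tail. For each $q$, the $\xi_{q,i}$ therefore move by homotheties. Hence the direction of every pair of points is constant, and $R\to A_n(\A^2)$ is constant.
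\end{proof}

\subsection{Passage to an arbitrary variety}

We return to an arbitrary algebraically closed field $k\supset k_0$. Let $n_0$ be the integer $n$ of \S\ref{ss:points}.

\begin{prop}\label{p:main}
Let $n\ge n_0$, and let $X$ be arbitrary. There are an open subset $W$ of a vector bundle over an open subset of $A_n(X)$, and a smooth morphism $W\to V^\sharp$, such that the inverse image $\Omega$ of $O$ is non-empty and irreducible. In characteristic zero, no rational curve through the image of a geometric generic point of $\Omega$ is contracted by $A_n(X)\to\Hilb^n(X)$.
\end{prop}

\begin{proof}
First let $n=n_0$. Choose an open subset $X^\circ\subset X$ and a smooth morphism $\pi:X^\circ\to\A^2$ whose image contains the origin. Let $\mathcal U\subset\Hilb^n(X^\circ)$ be the open set of subschemes that $\pi$ embeds. Maps from affine schemes lift infinitesimally along $\pi$. So $\mathcal U\to\Hilb^n(\A^2)$ is smooth, and its image contains all the schemes supported at the origin.

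For $Z\in\mathcal U$, the subschemes of $Z$ correspond to those of $\pi(Z)$. Hence $\mathcal U\times_{\Hilb^n(\A^2)}A_n(\A^2)$ is a closed subscheme of $X^n\times\Hilb^2(X)^{\binom n2}\times\mathcal U$. It is reduced, and the configurations of distinct points are dense in it. So it is the inverse image of $\mathcal U$ in $A_n(X)$.

Pull back $W$ to it, and shrink so that $\Omega$ is connected. The assertion on rational curves follows from Proposition \ref{p:rigid}, since the fibres over $\mathcal U$ are fibres of $A_n(\A^2)\to\Hilb^n(\A^2)$.

For $n>n_0$, require the last $n-n_0$ points to be distinct from each other and from the first $n_0$. This identifies an open subset of $A_n(X)$ with an open subset of $A_{n_0}(X)\times X^{n-n_0}$, and we pull back again.
\end{proof}

\section{Study of the smooth models}

This section deduces the statements of the introduction from Proposition \ref{p:main}.

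\subsection{Singularities}

\begin{proof}[Proof of Theorem \ref{t:murphy} and Corollary \ref{c:res}]
The variety $W$ is smooth over $A_n(X)$ and over $V^\sharp$. Its pull-back by the \'etale morphism of Lemma \ref{l:chart} is smooth over $A_n(X)$ and over $V$. So the image of any closed point of $\Omega$ has the same singularity as $(V,v_0)$. A resolution of $A_n(X)$ pulls back to a resolution of this common smooth neighbourhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:forced}]
Let $\Gamma\subset Y\times A_n(X)$ be the closure of the graph. Let $a\in A_n(X)$ be the image of the generic point of $\Omega$. The projective birational morphism $\Gamma\to Y$ is dominated by a sequence of blow-ups with smooth centres. So its geometric fibres are rationally chain connected. Each of them embeds in a fibre of $A_n(X)\to\Hilb^n(X)$. By Proposition \ref{p:main}, the morphism $\Gamma\to Y$ is therefore quasi-finite at every point over $a$.

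The locus where it is not quasi-finite is closed, and so is the image of this locus in $A_n(X)$. Let $U$ be the complement of that image. It contains $a$, hence also the image of a closed point of $\Omega$. The inverse image $Y'$ of $U$ in $\Gamma$ is proper over $U$. It is quasi-finite and birational over $Y$, so it is open in $Y$ by Zariski's main theorem.
\end{proof}

\subsection{Motives}

\begin{proof}[Proof of Theorem \ref{t:motive}]
Let $d=\dim M$, and let $E$ be an elliptic curve over $k_0$. Choose finite surjections from $M$ and from $E^d$ to $\PP^d$. Let $M'$ be a component of the fibre product that dominates $M$, and put $\tilde M=M'\times E$. This projective variety contains no rational curve, and it maps onto $M$ with relative dimension one. Apply Proposition \ref{p:main} to the affine cone $V$ over $\tilde M$, pointed at its vertex.

There is a proper birational morphism $Y'\to U$, where $Y'\subset Y$ and $U\subset A_n(X)$ are open and $U$ meets the image of $\Omega$. This comes from the proof of Theorem \ref{t:forced} in characteristic zero, and from the hypothesis otherwise. Shrink $W$ so that it maps to $U$, and put $\YY=Y'\times_UW$. Then $\YY$ is open in a vector bundle over an open subset of $Y$, and $\YY\to W$ is proper and birational.

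By Lemma \ref{l:chart}, the normal cone to $O$ in $V^\sharp$ is $V\times O$. So the blow-up $\tilde W$ of $W$ along $\Omega$ has exceptional divisor $\tilde M\times\Omega$, and its normal bundle is anti-ample on $\tilde M$. Over a regular base, a rational section of a proper morphism whose geometric fibres contain no rational curve is regular [GLL, Proposition 6.2]. Hence $\YY\to W$ lifts to $\tilde W$. Let $\mathcal F\subset\YY$ be the inverse image of the exceptional divisor. It is an effective Cartier divisor, with a morphism $\psi:\mathcal F\to M$.

The pull-back $CH^*(M\times Y)\to CH^*(M\times\YY)$ is surjective. Choose $\alpha\in CH^{d+1}(M\times Y)$ that pulls back to the class of the graph of $\psi$. Choose a closed subvariety $\Theta\subset\mathcal F$ that maps generically finitely onto a fibre $\tilde M\times\{w\}$. It is proper, of dimension $d+1$. Let $\alpha'$ be the push-forward of $[\Theta]$ to $Y\times M$.

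The graph of $\psi$ is regularly embedded in $M\times\YY$, with codimension $d+1$. Its intersection with $M\times\Theta$ is the graph of $\psi|_\Theta$, of codimension $d$, and the excess bundle is $\cO(\mathcal F)|_\Theta$. The excess intersection formula [F, Theorem 6.3] gives
$$\alpha'\circ\alpha=(\psi,\psi)_*\big(c_1(\cO(\mathcal F))\cap[\Theta]\big)=-\delta\,[\Delta_M].$$
Here $\delta$ is the degree of $\cO(-\mathcal F)$ on the generic fibre of $\Theta\to M$, which is positive. So $\alpha:h(M)(-1)\to h(Y)$ has a left inverse.
\end{proof}

\subsection{Reduction modulo $p$}

\begin{proof}[Proof of Theorem \ref{t:bad}]
Apply Theorem \ref{t:motive} to an elliptic curve $M$ over $\QQ$ with $j$-invariant $1/p$. Suppose that $Y$ is the geometric generic fibre of a smooth proper scheme over the given ring. Then inertia acts trivially on $H^3(Y,\QQ_l)$ for $l\neq p$.

The correspondences $\alpha$ and $\alpha'$ are defined over a finite extension of the fraction field. So an open subgroup of inertia acts trivially on $H^1(M,\QQ_l)$. By the criterion of N\'eron--Ogg--Shafarevich, $M$ has potentially good reduction. This is impossible, because its $j$-invariant is not integral.
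\end{proof}

\begin{proof}[Proof of Corollary \ref{c:evain}]
The iterated Hilbert schemes and the incidence conditions of [Ev, \S2] are defined over $\ZZ$ and commute with base change. So $R_\eta(\PP^2)$ comes from a projective $\ZZ_{(p)}$-scheme $\mathcal R$, which maps to the Hilbert scheme and receives a map from $F(\PP^2,n)$. Let $\mathcal Y\subset\mathcal R$ be the closure of the image. It is flat of relative dimension $2n$.

The map from $F(\PP^2,n)$ identifies exactly the orbits of a subgroup of the symmetric group that depends only on $\eta$ [Ev, \S2.1]. By assumption this subgroup is trivial. So the geometric generic fibre of $\mathcal Y$ is a Hilbert model.

The geometric special fibre of $\mathcal Y$ is a closed subscheme of dimension $2n$ in the smooth variety $R_\eta(\PP^2)$. So the two are equal, and $\mathcal Y$ is smooth over $\ZZ_{(p)}$. This contradicts Theorem \ref{t:bad}.
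\end{proof}

\section{Comparison with the classical constructions}

We end by stating what the theorems give for the spaces mentioned in the introduction.

\medskip\noindent\emph{The Fulton--MacPherson space.}
The variety $X[n]$ is the closure of $F(X,n)$ in the product of $X^n$ and the blow-ups of all the diagonals. On $W$, the ideal of each diagonal is generated by $1$, $\lambda$ or $\lambda^2$. So $A_n(X)\dashrightarrow X[n]$ is regular on the image of $W$. Conversely, $X[n]$ maps to all the factors $\Hilb^2(X)$. Over the image of $W$, the closure of $F(X,n)$ in $X[n]\times\Hilb^n(X)$ is therefore isomorphic to $A_n(X)$. Thus Theorem \ref{t:murphy} also holds for the graph of $X[n]\dashrightarrow\Hilb^n(X)$.

\medskip\noindent\emph{The isospectral Hilbert scheme.}
Let $X$ be a complex surface. Every resolution of its isospectral Hilbert scheme is a smooth Hilbert model. So is every log resolution of the ideal of the big diagonal in $X^n$, since the isospectral Hilbert scheme is the blow-up of that ideal [Hai]. Theorems \ref{t:forced}, \ref{t:motive} and \ref{t:bad} therefore apply to every solution of Scala's problem.

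\section*{Bibliography}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[Ab] Abramovich D., A high fibered power of a family of varieties of general type dominates a variety of general type, Invent. Math. 128 (1997).

[BB] Belkale P., Brosnan P., Matroids, motives, and a conjecture of Kontsevich, Duke Math. J. 116 (2003).

[CHM] Caporaso L., Harris J., Mazur B., Uniformity of rational points, J. Amer. Math. Soc. 10 (1997).

[Ec] Ercan E., Counterexamples to Haiman's conjectures in every dimension greater than two, arXiv:2611.41207.

[Er] Erman D., Murphy's law for Hilbert function strata in the Hilbert scheme of points, Math. Res. Lett. 19 (2012).

[Ev] Evain L., Compactifications des espaces de configuration dans les sch\'emas de Hilbert, arXiv:math/0107041.

[F] Fulton W., Intersection theory, 2nd edition, Springer (1998).

[FM] Fulton W., MacPherson R., A compactification of configuration spaces, Ann. of Math. 139 (1994).

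[GLL] Gabber O., Liu Q., Lorenzini D., Hypersurfaces in projective schemes and a moving lemma, Duke Math. J. 164 (2015).

[Hai] Haiman M., Hilbert schemes, polygraphs and the Macdonald positivity conjecture, J. Amer. Math. Soc. 14 (2001).

[Has] Hassett B., Local stable reduction of plane curve singularities, J. reine angew. Math. 520 (2000).

[J] Jelisiejew J., Pathologies on the Hilbert scheme of points, Invent. Math. 220 (2020).

[Kee] Keel S., Functorial construction of Le Barz's triangle space with applications, Trans. Amer. Math. Soc. 335 (1993).

[Kl] Kleiman S., Multiple-point formulas I: Iteration, Acta Math. 147 (1981).

[KT] Keel S., Tevelev J., Geometry of Chow quotients of Grassmannians, Duke Math. J. 134 (2006).

[LB] Le Barz P., La vari\'et\'e des triplets complets, Duke Math. J. 57 (1988).

[LV] Lee S.~H., Vakil R., Mn\"ev--Sturmfels universality for schemes, Clay Math. Proc. 18 (2013); arXiv:1202.3934.

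[Mn] Mn\"ev N., The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, Lecture Notes in Math. 1346 (1988).

[Sc] Scala L., Singularities of the isospectral Hilbert scheme, arXiv:1510.03071.

[Sch] Schubert H., Anzahlgeometrische Behandlung des Dreiecks, Math. Ann. 17 (1880).

[Se] Semple J.~G., The triangle as a geometric variable, Mathematika 1 (1954).

[T] Tougeron J.-C., Id\'eaux de fonctions diff\'erentiables, Springer (1972).

[U] Ulyanov A., Polydiagonal compactification of configuration spaces, J. Algebraic Geom. 11 (2002).

[V] Vakil R., Murphy's law in algebraic geometry: badly-behaved deformation spaces, Invent. Math. 164 (2006).

}
\end{document}
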